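\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Geometric Series and the Signature Tail\\ of a Pure Rough Path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The iterated integrals of a rough path decay factorially, and the precise rate is expected to measure the local variation of the path. For the pure rough path $\exp(tl)$, Boedihardjo, Geng and Souris proved that this rate is comparable to the norm of the top degree component of the Lie polynomial $l$. Li and Gao recently proved that the two are equal. Both arguments construct matrix developments of the path and study their eigenvalues.

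We give a proof of the equality, about one page long, which stays inside the tensor algebra. The upper bound is the triangle inequality for the exponential series of $l$, and the lower bound is the triangle inequality for its geometric series. The proof applies to every real or complex Banach space and all reasonable tensor algebra norms, and it also gives a non-asymptotic two-sided estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

When a linear differential equation $dY_t=A(dX_t)Y_t$ is solved by iteration, the driving path $X:[0,T]\to V$ enters the solution at time $T$ only through the tensors
\[
X^n\triangleq\int_{0<t_1<\cdots<t_n<T}dX_{t_1}\otimes\cdots\otimes dX_{t_n},\qquad n\geqslant1.
\]
The series $(1,X^1,X^2,\cdots)$ is called the \textit{signature} of $X$. Lyons \cite{Lyons98} constructed it for any $p$-rough path $\mathbf{X}$ and proved a bound of the form $\|X^n\|\leqslant C^n/(n/p)!$, where $s!\triangleq\Gamma(s+1)$. Consequently the number
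\begin{equation}\label{eq:tail}
L_p(\mathbf{X})\triangleq\limsup_{n\to\infty}\left(\left(\frac np\right)!\,\|X^n\|\right)^{\frac pn}
\end{equation}
is finite. For a weakly geometric rough path, the signature loses only tree-like pieces (cf.\ \cite{HL10}, \cite{BGLY16}), so one may hope for a concrete answer to the following.

\medskip
\noindent\textit{Question: Which feature of the path does $L_p(\mathbf{X})$ measure?}
\medskip

For $p=1$ the answer is the length. This is due to Hambly--Lyons \cite{HL10} and Lyons--Xu \cite{LX17} for $C^1$ paths of unit speed, and the recent preprint of Medwed \cite{Medwed26} treats all tree-reduced paths of bounded variation. For Brownian motion, Boedihardjo--Geng \cite{BG19} found that $L_2$ is almost surely proportional to the quadratic variation.

Boedihardjo--Geng--Souris \cite{BGS20} took up the question for \textit{pure rough paths} $\mathbf{X}_t=\exp(tl)$, $0\leqslant t\leqslant1$, where $l=l_1+\cdots+l_m$ is a Lie polynomial with homogeneous components $l_j$. They identified the local $m$-variation of such a path as $\|l_m\|$. Their main theorem states that, if $\dim V=d<\infty$ and the tensor powers carry the projective norm, then
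\begin{equation}\label{eq:BGS}
c(m,d)\|l_m\|\leqslant L_m(\mathbf{X})\leqslant\|l_m\|,\qquad
c(m,d)\geqslant\Lambda_d^{-m}\,2^{-(\nu!)^{\gamma\nu}}.
\end{equation}
Here $\Lambda_d$ depends only on $d$, $\gamma>1$ is universal, and $\nu$ is the dimension of the space of homogeneous Lie polynomials of degree $m$. For $\mathbb{R}^2$ with the $\ell^1$-norm, the theorem gives the constant $1$ when $m=2,3$ and in some cases when $m=4,5$. They conjectured that
\begin{equation}\label{eq:formula}
L_m(\mathbf{X})=\|l_m\|
\end{equation}
always holds. Their upper bound rests on the multivariate neoclassical inequality. Their lower bound uses developments of the path into matrix groups, perturbation of eigenvalues, representations of semisimple Lie algebras, and bounds on solutions of polynomial systems.

The work closest to ours is that of Li--Gao \cite{LG26}, who proved \eqref{eq:formula} for finite dimensional $V$ and all reasonable tensor algebra norms. They quote the upper bound from \cite{BGS20}, and they adapt its reduction of the lower bound to an eigenvalue problem for a development. In place of the semisimple construction, they use a norming functional for $l_m$ to build a cyclic development on $\bigoplus_{j<m}V^{\otimes j}$. They then show that this development is contractive on every tensor power and has the required eigenvalue.

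The aim of this paper is a simpler proof of \eqref{eq:formula}, and hence of \eqref{eq:BGS} with $c(m,d)=1$. It needs no development, no eigenvalue perturbation and no neoclassical inequality. We show directly that
\begin{equation}\label{eq:two-sided}
\Bigl|\,\log\sum_{n=0}^\infty r^n\|X^n\|-r^m\|l_m\|\,\Bigr|\leqslant\sum_{j=1}^{m-1}r^j\|l_j\|\qquad\text{for all }r>0,
\end{equation}
from which \eqref{eq:formula} follows by a single integration. The main point is to pass from $\exp(tl)$ to its Laplace transform, the geometric series $y=(\lambda-l)^{-1}$. This series satisfies a linear equation, in which the contribution $l_m\otimes y$ of the top component has norm exactly equal to the product of the norms of its factors.

The individual ingredients are not new. Reading the signature tail from growth under dilation is the strategy of \cite{HL10}, \cite{BG19} and \cite{BGS20}, and weighted sums as in \eqref{eq:two-sided} are used by Chevyrev--Lyons \cite{CL16}. The Laplace formula for a resolvent is basic in semigroup theory (cf.\ \cite{EN00}, Chapter II), and our final integration is the classical Borel transform argument for the type of an entire function (cf.\ \cite{Boas54}). Our contribution is the observation that the geometric series yields \eqref{eq:two-sided}. No result from these works is assumed in the proof.

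\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:notions} fixes the setting and states the result. Section \ref{sec:examples} shows the idea on two examples. Section \ref{sec:proof} contains the proof. Two standard facts stated in Section \ref{sec:notions} are verified in the appendix.

\section{Background on rough paths and statement of the result}\label{sec:notions}

\subsection{Tensor norms and tensor series}

Let $V$ be a Banach space of any dimension over $\mathbb{F}=\mathbb{R}$ or $\mathbb{C}$. Put $V^{\otimes0}\triangleq\mathbb{F}$ and $V^{\otimes1}\triangleq V$. For $n\geqslant2$, let $V^{\otimes n}$ be the completion of the $n$-th algebraic tensor power under some norm. Our only assumption on these norms is the \textit{cross norm property}
\begin{equation}\label{eq:cross}
\|\xi\otimes\eta\|=\|\xi\|\cdot\|\eta\|,\qquad\xi\in V^{\otimes j},\ \eta\in V^{\otimes k}.
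\end{equation}
The \textit{reasonable tensor algebra norms} of \cite{BGS20} and \cite{LG26} are those which are invariant under permutations of the factors and satisfy
\begin{equation}\label{eq:reasonable}
\|\xi\otimes\eta\|\leqslant\|\xi\|\cdot\|\eta\|,\qquad\|\phi\otimes\psi\|\leqslant\|\phi\|\cdot\|\psi\|
\end{equation}
for all $\xi,\eta$ as above and all $\phi\in(V^{\otimes j})^*$, $\psi\in(V^{\otimes k})^*$. The \textit{projective norm} of an algebraic tensor $\xi$ is the infimum of $\sum_i\|v_1^i\|\cdots\|v_n^i\|$ over all finite representations $\xi=\sum_iv_1^i\otimes\cdots\otimes v_n^i$.

\begin{prop}\label{prop:cross}
The projective norms, and all reasonable tensor algebra norms, satisfy \eqref{eq:cross}.
\end{prop}

We write $T((V))\triangleq\prod_{n\geqslant0}V^{\otimes n}$ for the algebra of formal tensor series, $\pi_n$ for the projection onto $V^{\otimes n}$, and $T^{(n)}(V)$ for the truncation at degree $n$. If $\pi_0(l)=0$, then $\pi_n(l^{\otimes k})=0$ for $k>n$. Any power series in such an $l$ is therefore a finite sum in each degree. In particular $\exp(l)\triangleq\sum_{k\geqslant0}l^{\otimes k}/k!$ is well defined, and $\exp(sl)\otimes\exp(tl)=\exp((s+t)l)$ for all scalars $s,t$.

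\subsection{Rough paths and their signatures}

\begin{defn}
A continuous family $\mathbf{X}_{s,t}=(1,X^1_{s,t},X^2_{s,t},\cdots)$, $0\leqslant s\leqslant t\leqslant T$, in $T^{(n)}(V)$ or $T((V))$ is \textit{multiplicative} if $\mathbf{X}_{s,t}\otimes\mathbf{X}_{t,u}=\mathbf{X}_{s,u}$. Given $p\geqslant1$, it has \textit{finite $p$-variation} if, for each of its levels $k\geqslant1$, the sums $\sum_i\|X^k_{t_{i-1},t_i}\|^{p/k}$ are bounded over all partitions of $[0,T]$. A \textit{$p$-rough path} is a family in $T^{(\lfloor p\rfloor)}(V)$ with both properties.
\end{defn}

By Lyons' extension theorem \cite{Lyons98}, a $p$-rough path $\mathbf{X}$ is the truncation of exactly one multiplicative family $\mathbb{X}$ in $T((V))$ of finite $p$-variation. The \textit{signature} of $\mathbf{X}$ is $\mathbb{X}_{0,T}$, and $L_p(\mathbf{X})$ is defined by \eqref{eq:tail} with $X^n\triangleq\pi_n(\mathbb{X}_{0,T})$. We use the extension theorem only to make this definition.

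\subsection{Pure rough paths and the main theorem}

\begin{defn}
Let $m\geqslant1$ and $l=l_1+\cdots+l_m$ with $l_j\in V^{\otimes j}$. The \textit{path generated by $l$} is
\[
\mathbf{X}_{s,t}\triangleq\exp((t-s)l)\in T^{(m)}(V),\qquad0\leqslant s\leqslant t\leqslant1.
\]
It is called a \textit{pure $m$-rough path} if $l$ is a Lie polynomial, that is, if each $l_j$ lies in the closed span of the iterated commutators of $j$ vectors of $V$.
\end{defn}

\begin{prop}\label{prop:sig}
The path generated by $l$ is an $m$-rough path with signature $\exp(l)\in T((V))$.
\end{prop}

The Lie property is irrelevant to our argument, so we state the result without it.

\begin{thm}\label{thm:main}
Let $V$ be a real or complex Banach space whose tensor norms satisfy \eqref{eq:cross}. Let $l=l_1+\cdots+l_m$ with $l_j\in V^{\otimes j}$, and let $\mathbf{X}$ be the path generated by $l$. Then the signature components $X^n=\pi_n(\exp(l))$ satisfy \eqref{eq:two-sided}, and
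\[
L_m(\mathbf{X})=\|l_m\|.
\]
In particular, this holds for every pure $m$-rough path.
\end{thm}

\begin{rem}
With the projective norm, Theorem \ref{thm:main} gives the main theorem of \cite{BGS20} with $c(m,d)=1$ for all $m$ and $d$. This includes the explicit estimate in \eqref{eq:BGS}, with $\Lambda_d=1$ and any $\gamma>1$, and all the low degree equalities. The Hilbert--Schmidt cases of \cite{BGS20} and the formula of \cite{LG26} are covered as well.
\end{rem}

\section{Two examples and the idea of the proof}\label{sec:examples}

This section is motivation only. If $l=l_m$ is homogeneous, the only non-zero components of $\exp(l)$ are $X^{km}=l_m^{\otimes k}/k!$. By \eqref{eq:cross} we have $\sum_nr^n\|X^n\|=\exp(r^m\|l_m\|)$. The task in general is to show that cancellation caused by the lower components of $l$ cannot change the leading term of this exponent.

Consider next $l=\mathrm{e}_1+\mathrm{e}_2+[\mathrm{e}_1,\mathrm{e}_2]$ over $\mathbb{R}^2$, with $\ell^1$-norms on all tensor powers. This example is singled out in \cite{BGS20} as one where expanding $\exp(l)$ is of little help. The geometric series $y=\sum_k\lambda^{-k-1}l^{\otimes k}$, $\lambda>0$, is easier to handle, because its components obey the recursion
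\[
\lambda y_{n+2}=(\mathrm{e}_1+\mathrm{e}_2)\otimes y_{n+1}+[\mathrm{e}_1,\mathrm{e}_2]\otimes y_n.
\]
We read the recursion backwards. The last term has norm exactly $2\|y_n\|$, so that
\[
2\|y_n\|\leqslant2\|y_{n+1}\|+\lambda\|y_{n+2}\|.
\]
Multiplying by $r^{n+2}$ and summing, we see that $\sum_nr^n\|y_n\|$ can be finite only if $\lambda\geqslant2r^2-2r$. Thus $y$ cannot decay too fast, whatever cancellations occur. Since $y$ is the Laplace transform of $\exp(tl)$, this will limit the decay of $\exp(l)$ too.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $r>0$ and $\xi\in T((V))$, define
\[
\|\xi\|_r\triangleq\sum_{n=0}^\infty r^n\|\pi_n(\xi)\|\in[0,\infty].
\]
For series $\xi,\eta$ of finite norm, applying \eqref{eq:cross} to $\pi_n(\xi\otimes\eta)=\sum_j\pi_j(\xi)\otimes\pi_{n-j}(\eta)$ gives
\begin{equation}\label{eq:mult}
\|\xi\otimes\eta\|_r\leqslant\|\xi\|_r\|\eta\|_r,\qquad\text{with equality if $\xi$ is homogeneous}.
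\end{equation}
Indeed, for homogeneous $\xi$ the sum over $j$ has at most one non-zero term. In this notation, \eqref{eq:two-sided} reads
\begin{equation}\label{eq:goal}
\|l_m\|_r-\|l-l_m\|_r\leqslant\log\|\exp(l)\|_r\leqslant\|l\|_r.
\end{equation}

\subsection{The upper estimate}

By the triangle inequality in each degree and \eqref{eq:mult},
\begin{equation}\label{eq:upper}
\|\exp(tl)\|_r\leqslant\sum_{k=0}^\infty\frac{t^k\|l\|_r^k}{k!}=e^{t\|l\|_r},\qquad t\geqslant0.
\end{equation}
The case $t=1$ is the second inequality in \eqref{eq:goal}.

\subsection{The lower estimate}

Put $\omega\triangleq\log\|\exp(l)\|_r$. It is finite by \eqref{eq:upper}, and non-negative because $\exp(l)$ has constant term $1$. Fix $\lambda>\omega$ and define
\[
y\triangleq\sum_{k=0}^\infty\frac{l^{\otimes k}}{\lambda^{k+1}}=\int_0^\infty e^{-\lambda t}\exp(tl)\,dt.
\]
The integral is taken degree by degree. In each degree $\exp(tl)$ is a polynomial in $t$, so the equality is just $\int_0^\infty e^{-\lambda t}t^k\,dt=k!/\lambda^{k+1}$.

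Writing $\exp(tl)=\exp(l)^{\otimes\lfloor t\rfloor}\otimes\exp((t-\lfloor t\rfloor)l)$, we obtain from \eqref{eq:mult} and \eqref{eq:upper} that $\|\exp(tl)\|_r\leqslant e^{\omega t+\|l\|_r}$ for all $t\geqslant0$. Since $\pi_0(y)=1/\lambda$, it follows that
\[
0<\|y\|_r\leqslant\int_0^\infty e^{-\lambda t}\|\exp(tl)\|_r\,dt<\infty.
\]

The series $l\otimes y=\lambda y-1$ is $\lambda y$ with its constant term deleted, so $\|l\otimes y\|_r\leqslant\lambda\|y\|_r$. By the equality case of \eqref{eq:mult} and the triangle inequality,
\[
\|l_m\|_r\|y\|_r=\|l_m\otimes y\|_r\leqslant\|l\otimes y\|_r+\|(l-l_m)\otimes y\|_r\leqslant\bigl(\lambda+\|l-l_m\|_r\bigr)\|y\|_r.
\]
Dividing by $\|y\|_r$ and letting $\lambda\downarrow\omega$ gives the first inequality in \eqref{eq:goal}. This proves \eqref{eq:two-sided}.

\subsection{Passing to the signature tail}

For $b>0$, termwise integration of a non-negative series gives
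\[
\int_0^\infty e^{-bx}\sum_{n=0}^\infty x^{n/m}\|X^n\|\,dx=\sum_{n=0}^\infty\frac{(n/m)!\,\|X^n\|}{b^{n/m+1}}.
\]
By \eqref{eq:two-sided} with $r=x^{1/m}$, the integrand is bounded on bounded intervals and equals $e^{(\|l_m\|-b)x+o(x)}$ as $x\to\infty$. So the left side is finite for $b>\|l_m\|$ and infinite for $b<\|l_m\|$. By the root test, the right side is finite for $b>L_m(\mathbf{X})$ and infinite for $b<L_m(\mathbf{X})$. Hence $L_m(\mathbf{X})=\|l_m\|$, and Theorem \ref{thm:main} is proved.\qed

\begin{rem}
The lower estimate has a familiar model in operator theory. If $l_m\neq0$, left multiplication by $l_m/\|l_m\|_r$ is a non-surjective isometry, like the unilateral shift. Over $\mathbb{C}$, the spectrum of such an operator is the whole closed unit disc, and a small perturbation keeps most of this disc in the spectrum. This explains why there is no need to construct an eigenvalue.
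\end{rem}

\section*{Appendix: Two standard facts}
\addcontentsline{toc}{section}{Appendix: Two standard facts}

Both propositions of Section \ref{sec:notions} are known (cf.\ \cite{BGS20}). We include their proofs to keep the paper self-contained.

\begin{proof}[Proof of Proposition \ref{prop:cross}]
By continuity it suffices to consider algebraic tensors. Assume \eqref{eq:reasonable}. By the Hahn--Banach theorem, there are functionals $\phi,\psi$ of norm at most $1$ with $\phi(\xi)=\|\xi\|$ and $\psi(\eta)=\|\eta\|$. Then
\[
\|\xi\|\cdot\|\eta\|=(\phi\otimes\psi)(\xi\otimes\eta)\leqslant\|\xi\otimes\eta\|\leqslant\|\xi\|\cdot\|\eta\|.
\]
It remains to check \eqref{eq:reasonable} for the projective norms. The first inequality follows by multiplying a representation of $\xi$ by one of $\eta$. The second follows by summing the bound
\[
|(\phi\otimes\psi)(v_1\otimes\cdots\otimes v_{j+k})|\leqslant\|\phi\|\cdot\|\psi\|\cdot\|v_1\|\cdots\|v_{j+k}\|
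\]
over the terms of a representation and taking the infimum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sig}]
The family $\mathbb{X}_{s,t}\triangleq\exp((t-s)l)\in T((V))$ is multiplicative and is continuous in each degree. For $k\geqslant1$, we have $\pi_k(l^{\otimes j})=0$ unless $k/m\leqslant j\leqslant k$. As $t-s\leqslant1$, this gives a constant $C_k$ with $\|\pi_k(\mathbb{X}_{s,t})\|\leqslant C_k(t-s)^{k/m}$. Therefore
\[
\sum_i\|\pi_k(\mathbb{X}_{t_{i-1},t_i})\|^{m/k}\leqslant C_k^{m/k}
\]
for every partition of $[0,1]$, and $\mathbb{X}$ has finite $m$-variation. Its truncation $\mathbf{X}$ is thus an $m$-rough path whose unique extension is $\mathbb{X}$, and the signature is $\mathbb{X}_{0,1}=\exp(l)$.
\end{proof}

\end{document}
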